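\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\vev}[1]{\langle #1\rangle}

\begin{document}

\title{F-theory inspired GUTs with second order\\ R-parity violation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirac scenarios of the $E_8$ point for arbitrary fluxes. Their extra charged matter gets mass from a singlet vev which breaks R-parity. We show that the resulting violation is at least of second order in the vevs over the GUT scale. We then construct models in which it is of this order at any number of loops. They need no hierarchy between the two singlet vevs, where a ratio of $10^{-6}$ was required before.
\end{abstract}

\section{Introduction}

Supersymmetric unification accounts for the quantum numbers of matter and for the meeting of the gauge couplings. It does not explain why baryon and lepton (B/L) numbers are so well conserved. The usual remedy is R-parity. When R-parity descends from a U(1) symmetry, vevs needed for other purposes may break it, and one has to find out how much B/L violation follows.

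This happens in the Dirac scenarios of Heckman, Tavanfar and Vafa \cite{HTV}. These are SU(5) models with a global $U(1)_{PQ}\times U(1)_\chi$, gauge mediation by a singlet $X$, and extra charged matter. Pawe{\l}czyk \cite{P} showed that the extra matter turns into messengers once further singlets get R-parity breaking vevs. To keep the violating couplings below $10^{-6}$ he required $F_D<10^{-6}F_X$ in the $\ZZ_3$ model, and
\begin{equation}\label{old}
\vev{D_{(4)}}/\vev X\ll10^{-6}
\end{equation}
in the $\ZZ_2$ model. That analysis starts from the trilinear couplings of a few fixed spectra. Low energy predictions were worked out in \cite{JPT}. It is also known that hypercharge flux together with a PQ symmetry forces incomplete exotic multiplets \cite{MSS,DP,Marsano}, which those spectra lack. The surveys that include such multiplets impose R-parity by hand \cite{DP} or keep $U(1)_\chi$ unbroken \cite{DMSS}.

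In this letter we let the fluxes vary, keep operators of every dimension, and find the smallest R-parity violation these scenarios allow. Let $\eta$ be its size, defined in (\ref{eta}), and $\La$ the GUT scale. There are three results.
\begin{enumerate}
\item Any R-parity breaking vev $\vev\Phi$ gives $\eta\gtrsim\vev X\vev\Phi/\La^2$. The bound is larger by at least $16\pi^2$ unless the model is of $\ZZ_2$ type and $\Phi=D_{(4)}$.
\item In that case we find all spectra in which the extra $10$ becomes a messenger and lepton number is an accidental symmetry through order $1/\La$. Their multiplets are necessarily incomplete. The relations of \cite{DP,Marsano} select a one-parameter family.
\item For these spectra, with small messenger Yukawa couplings and $\vev{D_{(4)}}\sim\vev X\sim\ep\La$, one has $\eta\lesssim\ep^2$ at any number of loops. Thus (\ref{old}) is replaced by $\ep\lesssim10^{-3}$, and the power of $\ep$ cannot be improved.
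\end{enumerate}
The Appendix constructs a vacuum with the required vevs and F-terms.

We use holomorphic zeros \cite{LNS}, which were applied to R-parity violation in \cite{GR1,KNW}, and the superfield treatment of messenger thresholds \cite{GR2}. The first result makes quantitative, for these models, the argument of \cite{AKKLZ} that bilinear violation is unavoidable in SU(5) without R-parity.

\section{The $\ZZ_3/{\mathbb S}_3$ and $\ZZ_2/\ZZ_2\times\ZZ_2$ models}

The charges $(Q_{PQ},Q_\chi)$ of \cite{HTV,P} are built from three weights. Two of them are $a=(1,-1)$ and $b=(-3,-1)$. For the monodromy groups $\ZZ_3$ and ${\mathbb S}_3$ the third is $c=(0,4)$, so that $3a+b+c=0$. For $\ZZ_2$ and $\ZZ_2\times\ZZ_2$ it is $c=(4,4)$, so that $2a+2b+c=0$. We call these the $\ZZ_3$ and $\ZZ_2$ types.
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
&10_M,Y_{10}&Y_{\ov{10}}&10_{(1)}&5_H&\bar5_H&\bar5_M&X&N\\\hline
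\ZZ_3&a&-b&c&-2a&a+b&a+c&b-a&b-c\\\hline
\ZZ_2&a&-b&c&-2a&a+b&b+c&b-a&a-c\\\hline
\end{array}
\]
Here $N$ denotes the three right-handed neutrinos. Every singlet carries a difference of two weights, and matter parity is $(-1)^{Q_\chi}$. The MSSM chiral superfields are written $Q,u,d,e,L,H_u,H_d$. A bar denotes a chiral superfield in the conjugate representation.

We work in the effective theory of \cite{P}. It contains all operators allowed by the gauge group and the two U(1)'s, and their coefficients are generic unless we say otherwise. The \emph{order} of an operator is its power of $1/\La$. The instanton which breaks SUSY also corrects other operators, at relative size $F_X/\La^2$, and we neglect this.

Pairs that are vector-like under all symmetries decouple. The spectrum is therefore given by the net numbers $k^r_w$ of fields in the representation $r=Q,u,e,d,L$ with weight $w$. We let the fluxes fix these freely, subject to
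\begin{equation}\label{flux}
\sum_wk^r_w=3,\qquad k^u_w+k^e_w=2k^Q_w .
\end{equation}
The curves $10_M,\bar5_M,5_H,\bar5_H$ carry at least their MSSM fields, and the light doublets have components of order one on these curves. Singlet curves other than that of $N$ carry at most one mode.

With $x=\vev X/\La$ and the loop factor $\ell=1/16\pi^2$, the scales of SUSY breaking are
\begin{equation}
m_0=F_X/\vev X,\qquad m=\ell\,m_0,\qquad \mu=F_X/\La=x\,m_0 .
\end{equation}
Here $m$ is the scale of the soft masses, and $\mu$ comes from $X^\dagger H_uH_d/\La$ in the K\"ahler potential \cite{GM}. We need $\mu\lesssim m$, that is $x\lesssim\ell$.

\subsection{B/L violation}\label{lower}

Choose canonical fields such that, among the four light doublets, only $H_d$ has a bottom Yukawa coupling. We count this coupling as of order one. Let $\mu_i$ and $B_i$ be the supersymmetric and soft coefficients of $H_uL_i$, and $m^2_{di}$ the soft coefficient of $H_d^\dagger L_i$. Let $\lambda,\lambda',\lambda''$ multiply $LLe$, $LQd$, $udd$, and let $A$ stand for their soft partners. We define
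\begin{equation}\label{eta}
\eta=\max\Big\{\frac{|\mu_i|}{\mu},\ \frac{|B_i|}{\mu m},\ \frac{|m^2_{di}|}{m^2},\ |\lambda|,\ |\lambda'|,\ |\lambda''|,\ \frac{|A|}{m}\Big\}.
\end{equation}

R-parity is broken when a singlet $\Phi$ of weight $\pm(a-c)$ or $\pm(b-c)$ has a vev $\varphi\La$. The weight opposite to that of $N$ is absent, since it would pair with $N$. Each remaining case has an invariant operator that does not involve the extra matter:
\[
\begin{array}{|c|c|l|l|}\hline
\text{type}&\Phi&\text{operator}&\text{effect}\\\hline
\ZZ_3&a-c&W\supset\Phi H_uL&\mu_i\sim\varphi\La\\
\ZZ_3&c-a&K\supset X^\dagger X\Phi^\dagger H_uL/\La^3&B_i\sim\varphi\mu^2\\
\text{both}&N&K\supset X^\dagger NH_uL/\La^2&\mu_i\sim\varphi\mu\\
\ZZ_2&c-b&W\supset\kappa X\Phi N&B_i\sim\varphi\mu\,\kappa\vev X\\
\ZZ_2&b-c&K\supset X^{\dagger2}\Phi H_uL/\La^3&\mu_i\sim x\varphi\mu\\\hline
\end{array}
\]
In the second row an F-term of $\Phi$ can cancel the effect only if $F_\Phi/\vev\Phi\sim m_0$. Then $\Phi^\dagger H_uL/\La$ gives the larger contribution $\mu_i\sim\varphi m_0$. In the fourth row the coupling produces $F_N\sim\kappa\vev X\vev\Phi$, which acts through the operator of the third row, and $\kappa\vev X\gg\mu$. Instanton terms cannot cancel $F_N$ for three $N$'s without tuning.

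The coefficients of these operators are independent vectors in lepton flavour space, and they do not change the Yukawa couplings at tree level. For generic values their effects neither cancel nor rotate away. Hence, for any flux,
\begin{equation}\label{bound}
\eta\gtrsim x\varphi\quad\text{always},\qquad
\eta\gtrsim\frac\mu m\,\varphi=16\pi^2x\varphi\quad\text{in the first four rows}.
\end{equation}
For $\mu\sim m$ the second bound is of first order in the vev. Only the last row, where $\Phi$ is the field $D_{(4)}$ of \cite{P}, can do better.

Both types also allow
\begin{equation}\label{Nop}
W\supset N\,10_M\bar5_M\bar5_M/\La ,
\end{equation}
which gives $\lambda,\lambda',\lambda''\sim\vev N/\La$. This operator is not included in \cite{P}. It must be added to the estimate of baryon number violation in the $\ZZ_3$ model there, where $\vev N$ supplies a messenger mass.

\section{The $\ZZ_2$ model with split messengers}

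From now on the model is of $\ZZ_2$ type and its singlets are $X$, $N$ and $S\equiv D_{(4)}$, of weight $b-c$. The $10$ curves have weights $a,b,c$. The $\bar5$ curves have weights $2a,\ a+b,\ 2b,\ a+c,\ b+c$. No holomorphic monomial in $X,S,N$ is neutral, and none can make $H_uH_d$ or $H_uL$ neutral. Indeed, all five of these weights are positive when $a,b,c$ are replaced by $1,3,0$.

\subsection{Extra matter}\label{extra}

Suppose that the curve of $10_{(1)}$ is occupied and that $\vev X,\vev S$ make all the extra matter massive. We ask when lepton number can be extended to the extra fields, with $X$ and $S$ neutral, so that all operators of order zero and one without $N$ conserve it.

A mass term joins the weights $-w$ and $w'$ only if $w-w'$ is a non-negative combination of $b-a$ and $b-c$. So the conjugate fields on the curves $a,\ c,\ 2a,\ a+c$ cannot get mass. This gives
\[
k^r_c\ge0,\qquad k^r_{a+c}\ge0,\qquad k^d_{2a}\ge0,\qquad k^L_{2a}=-1 .
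\]
By (\ref{flux}) we then have $k^r_b\le0$, $k^L_{2b}\le0$ and $k^Q_c\ge1$. The Yukawa couplings and the mass terms $X10_a\ov{10}_{-b}$ and $S10_c\ov{10}_{-b}$ give all fields on the curves $a,b,c$ and $b+c$ the lepton numbers of their MSSM counterparts or of the conjugates. Below, $D$ is a superfield, chiral or antichiral, in the representation of $d$.
\begin{enumerate}
\item A doublet $H'$ of weight $-2b$ has the couplings $XH'H_d$ and $SH'L$, which give it different lepton numbers. This conflict is the origin of (\ref{old}). So $k^L_{2b}=0$, and by (\ref{flux}) the doublets are exactly those of the MSSM.
\item A field $D$ of weight $a+b$ has the conflicting couplings $QLD$ and $udD$. So $k^d_{a+b}=0$.
\item A field $D$ of weight $2a$ has the conflicting couplings $D^\dagger QQ$ and $D^\dagger ue$. So $k^d_{2a}=0$.
\item A field $D$ of weight $a+c$ has the coupling $Xd^\dagger D$. It also has $D^\dagger ue$, with one of $u,e$ on the curve $c$, because $k^u_c+k^e_c>0$. These conflict, so $k^d_{a+c}=0$.
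\item A field $\bar Q$ of weight $-b$ is present. A field $\bar u$ would allow $W\supset S\bar Q\bar uL/\La$. So $k^u_b=0$, which forces $k^u_a=3$ and $k^u_c=0$.
\end{enumerate}
The remaining numbers follow from (\ref{flux}). The spectrum must be
\begin{equation}\label{spec}
\begin{array}{|c|l|}\hline
\text{weight}&\text{fields}\\\hline
a&(3+p)\,Q,\quad 3\,u,\quad(3+2p)\,e\\
c&q\,Q,\quad2q\,e\\
-b&(p+q)\,\bar Q,\quad2(p+q)\,\bar e\\
b+c&(3+t)\,d,\quad3\,L\\
-2b&t\,\bar d\\
a+b&H_d\\
-2a&H_u\\\hline
\end{array}
\qquad p,t\ge0,\quad q\ge1 .
\end{equation}
We prove the converse in Sec.~\ref{ops}. Step 5 excludes complete $\ov{10}$ messengers. With them, $S\bar Q\bar uL/\La$ and $QuH_u$ generate $H_uL$ at first order in one loop, in the same way as $H_uH_d$ is generated in \cite{DGP}.

The hypercharge flux on a curve is $\Delta_w=k^Q_w-k^u_w$ for a $10$, and $\Delta_w=k^d_w-k^L_w$ for a $\bar5$. The mixed anomalies of the U(1)'s with two Standard Model currents are universal when $\sum_{10}w\Delta_w=\sum_{\bar5}w\Delta_w$ \cite{DP,Marsano}. For (\ref{spec}) this reads
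\[
p(a-b)+q(c-b)=(a-b)+t(c-b).
\]
Its solutions are
\begin{equation}\label{family}
p=1,\qquad t=q .
\end{equation}
Then $X$ gives mass to one vector-like set $Q+2e$, and $S$ to $q$ vector-like sets $Q+2e+d$. The latter combination is familiar from \cite{DP,Palti}: it shifts all three beta function coefficients by 3. What follows holds for (\ref{spec}) with any $p\ge1$.

\subsection{Operators of order zero and one}\label{ops}

We first list the terms of $W$ with at most four fields and no $N$. The total weight must be $j(2a+2b+c)$ for an integer $j$. Let $n_w$ count the fields of weight $w$ in the monomial. Comparing the coefficients of $a$, $c$ and $b$ gives
\begin{align*}
n_a+n_{H_d}&=2j+2n_{H_u}+n_X,\\
n_c+n_{b+c}&=j+n_S,\\
n_{-b}+2n_{-2b}&=n_{b+c}+n_{H_d}+n_X+n_S-2j .
\end{align*}
The number of fields is then $3j+3n_{H_u}+2n_X+2n_S+n_{-b}+n_{-2b}$. Four fields require $|j|\le1$. Writing $\ov{10}$ for $\ov{10}_{-b}$, the solutions are
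\begin{align*}
j=1:\quad&10_a\bar5_MH_d,\quad10_cH_dH_d,\quad\ov{10}\,\bar5_MH_dH_d;\\
j=0:\quad&10_a10_aH_u,\quad10_a\ov{10}H_uH_d,\quad\bar dH_uH_dH_d,\\
&X10_a\ov{10},\quad XH_d\bar d,\quad XH_d\ov{10}\,\ov{10},\\
&S10_c\ov{10},\quad S\bar5_M\bar d,\quad S\bar5_M\ov{10}\,\ov{10};\\
j=-1:\quad&SH_u\ov{10}\,\bar d .
\end{align*}
We keep the gauge invariant components present in (\ref{spec}) and use $H_dH_d=0$. A field of weight $c$ carries the subscript $c$. Omitting coefficients,
\begin{align}
W^{(0)}={}&QuH_u+QdH_d+eLH_d\nonumber\\
&+X(\bar QQ+\bar ee)+S(\bar QQ_c+\bar ee_c+\bar dd),\label{W0}\\
\La W^{(1)}={}&(\bar QQ+\bar ee)H_uH_d+SH_u\bar Q\bar d+Sd\bar Q\bar Q .\label{W1}
\end{align}
All these terms conserve lepton number. Only the last one violates baryon number.

Next consider the terms of $K$ with at most three fields. The bilinears $H_d^\dagger L$ and $H_uL$ need at least the factors $X^\dagger S$ and $X^{\dagger2}S$, so they do not occur. To list the trilinears, group together the fields that transform alike. Then $Q$ and $e$ come with weights $a,c,b$, the last from $\bar Q^\dagger$ and $\bar e^\dagger$. The field $d$ comes with $b+c$ or $2b$, and $H=H_d,H_u^\dagger$ with $a+b$ or $2a$. The B/L violating gauge invariants are
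\[
LLe,\quad LQd,\quad udd,\quad HHe,\quad QuL^\dagger,\quad ued^\dagger,\quad QQd^\dagger .
\]
The first four must have weight $2a+2b+c$. The first three contain $a$ at most once, and the fourth matches only as $H_dH_de_c=0$. The last three must have weight zero. This is impossible for $QuL^\dagger$ and $ued^\dagger$, since $u$ has weight $a$. What is left is
\begin{equation}\label{K1}
\La K\supset Q_c^\dagger\bar Qd+\bar Q\bar Q\bar d^\dagger+{\rm h.c.}
\end{equation}
These terms conserve lepton number. This proves the converse: the spectra (\ref{spec}) are exactly those in which lepton number is accidental through first order.

Finally, $N$ has no renormalizable couplings, because no field or holomorphic pair of fields has weight $c-a$. The only first order terms of $W$ that contain $N$ together with $X$ or $S$ are the mass terms of (\ref{W0}) with $S$ replaced by $XN/\La$.

\subsection{B/L violation}\label{upper}

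As in \cite{P}, we take three families of $Q$ and $e$ to be absent from the mass terms. This is a holomorphic condition, so radiative corrections preserve it. We take the mass terms to have coefficients of order $h$, and the Yukawa couplings in (\ref{W0}) that contain a messenger to be at most $h$. All other couplings may be of order one. We assume
\begin{equation}\label{hyp}
\begin{gathered}
\vev S\sim\vev X\sim\ep\La,\qquad\ep,h\lesssim\ell,\qquad h^2\lesssim\ep,\\
|\vev N|\lesssim\ep^2\La,\qquad|F_S|,|F_N|\lesssim\ep^2|F_X| .
\end{gathered}
\end{equation}
The second line is derived in the Appendix. The messenger masses are $M\sim h\ep\La$. We show that at any number of loops, up to logarithms and at leading order in $m_0/M$,
\begin{equation}\label{main}
\eta\lesssim\ep^2 .
\end{equation}

\paragraph{Power counting.}
We integrate out the messengers in a mass independent scheme, with $X,S,N$ as background superfields. The only mass terms are those listed above. Each $1/\La$ in another vertex is therefore compensated by a vev or by $M$, and a vertex of order $k$ contributes at most $\ep^k$. A background $N$ costs a further $\ep$, so we add one to the order for each. In the $\theta$ expansion of a coefficient, each $\theta^2$ or $\bar\theta^2$ brings at most a factor $m_0$.

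An internal $N$ line needs two vertices of positive order. By Sec.~\ref{ops}, every lepton number violating graph thus has order at least two.

The action is also invariant under
\[
\phi\to-\phi\ \ \text{for all chiral superfields},\qquad\theta\to i\theta,\qquad\La\to-\La .
\]
Under this transformation and the U(1)'s, $N$ behaves like $X^\dagger S/\La$. Consider a bilinear in $K$ whose coefficient has the charge of $X^iS^{i'}$. The U(1)'s multiply that coefficient by $(-1)^{i+i'}$ when $X,S\to-X,-S$. So it receives only orders congruent to $i+i'$ modulo 2. In
\[
K_{\rm eff}\supset Z\,H_d^\dagger L+C\,H_uL+C_0\,H_uH_d+{\rm h.c.}
\]
it follows that $Z$ has orders $2,4,\dots$, that $C$ has orders $3,5,\dots$, and that $C_0$ has orders $1,3,\dots$ There are no heavy doublets, so at tree level these coefficients are polynomials in the backgrounds.

\paragraph{The coefficient $Z$.}
We claim that
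\begin{equation}\label{Z}
|Z|\lesssim\ep^2,\qquad|Z|_{\theta^2},\,|Z|_{\bar\theta^2}\lesssim\ep^2m,\qquad|Z|_{\theta^2\bar\theta^2}\lesssim\ep^2m^2 .
\end{equation}
Terms of order four or more obey this because $\ep m_0\sim\mu\lesssim m$. Terms of order two with at least two loops obey it because $\ell m_0=m$. It remains to examine order two at tree level and at one loop.

At tree level $Z=z\,X^\dagger S/\La^2+z'N/\La$. The second term obeys (\ref{Z}) by (\ref{hyp}). The first has a $\bar\theta^2$ component of size $\ep\mu$, which looks too large. We remove it from the start by the holomorphic redefinition
\[
L\to L-z^*X\vev S^*H_d/\La^2 .
\]
This leaves $W^{(0)}$ unchanged, since $eH_dH_d=0$, and it changes the other terms only at order three and higher. The remainder $zX^\dagger(S-\vev S)/\La^2$ is proportional to $F_S$ and obeys (\ref{Z}).

One-loop graphs without messengers only renormalize the remaining tree level terms. A one-loop graph with a messenger carries a factor $h$. This is clear if some $1/\La$ is compensated by $M$. Otherwise $L$ and $H_d^\dagger$ attach to the loop through dimensionless cubic couplings. By Sec.~\ref{ops}, no such coupling of order one contains $L$ or $H_d$. So one of the two has order zero, and it is a messenger Yukawa coupling. The graph is therefore at most $\ep^2\ell h\lesssim\ep^2\ell^2$, which proves (\ref{Z}).

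\paragraph{The coefficient $C$.}
Its $\bar\theta^2$ component gives $|\mu_i|\lesssim\ep^3m_0\sim\ep^2\mu$. Its highest component gives $B_i$. Loops contribute at most $\ell\ep^3m_0^2\sim\ep^2\mu m$ to it, and orders five and higher at most $\ep^3\mu^2$. The tree level terms of order three are $X^{\dagger2}S/\La^3$ and $X^\dagger N/\La^2$. Their highest components require $F_S$ or $F_N$, and are at most $\ep^2\mu^2$. Hence $|B_i|\lesssim\ep^2\mu m$.

\paragraph{Trilinear couplings.}
The superpotential is not renormalized. The operator $10_M\bar5_M\bar5_M$ has weight $c-a$, and among holomorphic monomials only $N$ compensates this. So (\ref{Nop}) is the only direct source, and it gives $\lambda,\lambda',\lambda''\lesssim\ep^2$ and $A\lesssim\ep^2\mu$.

The same counting bounds the B/L conserving terms. The $H_uH_d$ terms are at most $\mu$ and $\mu m$, the soft trilinears at most $m$, and the soft squared masses at most $m^2$. Passing to the basis used in (\ref{eta}) mixes these into the violating terms through $Z$, and through a rotation by an angle of at most $\ep^2$. By (\ref{Z}) this adds at most $\ep^2$ to each entry of (\ref{eta}), which completes the derivation of (\ref{main}).

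Together with (\ref{bound}) we obtain $\eta\sim\ep^2$. The criterion $\eta\lesssim10^{-6}$ of \cite{P} is met for $\ep\lesssim10^{-3}$. For $\La=10^{16}$ GeV and $\vev X=10^{13}$ GeV, R-parity may thus be broken near $10^{13}$ GeV, while (\ref{old}) requires a vev below $10^7$ GeV.

\subsection{Higher-dimensional operators}

We now show that every B/L violating operator of dimension $\delta\ge5$ made of MSSM fields has a coefficient
\begin{equation}\label{higher}
|c_\delta|\lesssim\ep^2/M^{\delta-4}.
\end{equation}
For graphs of order two or more this is the power counting above. A graph of order one conserves lepton number. It violates baryon number only through the last term of (\ref{W1}) or through (\ref{K1}).

Assign the number $+1$ to the messengers $Q$ and $Q_c$, and $-1$ to $\bar Q$. Each of the three baryon number violating vertices changes this number by two. The mass terms and gauge couplings conserve it, and a messenger Yukawa coupling changes it by at most one. A graph without external messengers thus needs two such couplings. It is at most $\ep h^2\lesssim\ep^2$, which proves (\ref{higher}).

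Proton decay is a stronger constraint than $\eta\lesssim10^{-6}$. The Appendix shows that $\vev N\sim\ep^2\La$ generically, so (\ref{Nop}) gives $\lambda'\lambda''\sim\kappa'\kappa''\ep^4$, where $\kappa',\kappa''$ are its coefficients. For the light families the limit is about $10^{-27}(\tilde m/100\,{\rm GeV})^2$ \cite{Barbier}. With squarks of 3 TeV and $\ep=10^{-4}$ one needs $\kappa'\kappa''\lesssim10^{-8}$, the size of a product of light down-type Yukawa couplings. We do not derive this flavour suppression. With the same suppression, the $\ZZ_3$ model of \cite{P} would need its R-parity breaking vev to be below $10^{-8}\La$ instead of $10^{-4}\La$.

One may also give up the Dirac neutrinos and switch off the flux on the curve of $N$. Then (\ref{main}) and (\ref{higher}) still hold and (\ref{Nop}) is absent. Baryon number is violated only by the operators (\ref{higher}), whose contribution to $\lambda''$ is at most $\ep^2m_0/M$.

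\section{Conclusions}

Making the extra matter of the Dirac scenarios massive by an R-parity breaking vev costs a violation of at least $\vev X\vev\Phi/\La^2$. The spectra (\ref{spec}) reach this bound with comparable vevs. They do so because hypercharge flux removes the $\bar u$ messengers and the extra doublets. The same splitting lets the family (\ref{family}) satisfy the anomaly relations of \cite{DP,Marsano}.

These are statements about the effective theory. As in \cite{HTV,P}, we assume that the fluxes have a global realization. The further anomaly condition of \cite{Palti} requires zero hypercharge flux on the curve of $H_u$, and neither our spectra nor those of \cite{P} satisfy it. According to \cite{MPW}, the U(1)'s should then be geometrically massive. The set $Q+2e$ distorts gauge coupling unification by the amount shown in \cite{DMSS} to be unavoidable for this charge of $X$. The R-parity conserving operator $X10_M^3\bar5_M/\La^2$ is present, as in every Dirac scenario. We have not studied flavour, neutrino masses or cosmology.

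\appendix
\section{Appendix: scalar potential}

We construct a vacuum satisfying (\ref{hyp}) for $p=q=t=1$. The vev of $X$ is fixed by gravity, as in \cite{Kitano,P}. We keep only the instanton that is neutral under $U(1)_\chi$. Both $S$ and $N$ have $Q_\chi=-5$, so they cannot enter the singlet superpotential:
\[
W=W_0+fX,\qquad W_0\simeq fM_{Pl}/\sqrt3 .
\]
In this Appendix $x,s,n$ are the fields $X,S,N$ in units of $\La$, and $g=\La/M_{Pl}\sim\ep$. We suppress the flavour index of $n$.

The cubic term $S^\dagger XN/\La$ in $K$ is removed by shifting $S$ by a multiple of $XN/\La$. This only changes mass terms that we have already included. The terms that matter are then
\begin{align*}
K/\La^2={}&|x|^2+|s|^2+|n|^2-|x|^2\Big(\frac\alpha4|x|^2+\beta|s|^2+\gamma|n|^2\Big)\\
&+\frac12|x|^2(\rho\,\bar sxn+{\rm c.c.})+\dots
\end{align*}
We take $\alpha,\gamma>0$. Up to a constant, the supergravity potential is
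\begin{equation}\label{V0}
\frac{V_0}{|f|^2}=\alpha|x|^2-\frac{2g}{\sqrt3}(x+\bar x)+\beta|s|^2+\gamma|n|^2-(\rho\,\bar sxn+{\rm c.c.})+\dots
\end{equation}
The omitted terms are $O(\ep^4)$, $O(\ep^4n)$ and $O(\ep^2n^2)$. They are subleading in the equations for $x$, $s$ and $n$. At this level $x=x_0\equiv2g/(\sqrt3\,\alpha)$.

Messengers with mass matrix ${\cal M}$ add \cite{GRU}
\[
K_1=-\ell\,{\rm Tr}\,{\cal M}^\dagger{\cal M}\Big(\log\frac{{\cal M}^\dagger{\cal M}}{\La^2}-1\Big).
\]
For the six components of $Q$ we have ${\cal M}=(X{\bf u},\,S{\bf v})$, with ${\bf u},{\bf v}\in\mathbb C^2$ of order $h$. For simplicity let the matrix for $e$ consist of two copies of this one. The mass of $\bar dd$ does not depend on $X$. Put
\[
P=|{\bf u}|^2|X|^2,\qquad r=\frac{|{\bf v}|^2|S|^2}{P},\qquad
\xi=\frac{|{\bf u}^\dagger{\bf v}|^2}{|{\bf u}|^2|{\bf v}|^2}\in(0,1).
\]
The eigenvalues of ${\cal M}^\dagger{\cal M}$ have sum $P(1+r)$ and product $P^2r(1-\xi)$. Up to $O(r^3)$ they are
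\[
P\big[1+\xi r+\xi(1-\xi)r^2\big],\qquad P\big[(1-\xi)r-\xi(1-\xi)r^2\big].
\]
The terms of $K_1$ of first order in $r$ are harmonic in $X$, because $rP$ does not depend on $X$. Using $V_1=-|f|^2\partial_X\partial_{\bar X}K_1$ we find, up to a constant,
\begin{equation}\label{V1}
\frac{V_1}{|f|^2}=\omega\big[\log|x|^2+U(r)\big],\qquad
U(r)=\xi(1-\xi)\,r^2\log\frac1r+O(r^2),
\end{equation}
where $\omega=8\ell|{\bf u}|^2$. Thus $U'$ and $U''$ are positive on some interval $0<r<r_0$.

Choose $\omega=\sigma x_0^2$ with a small fixed $\sigma$. Then $\ell h^2\lesssim\ep^2$, which is the stability condition of \cite{Kitano}. It implies the conditions on $h$ in (\ref{hyp}) for $\ep\lesssim10^{-3}$. The equation for $r$ is
\[
\beta|x|^2\,|{\bf u}|^2/|{\bf v}|^2+\omega U'(r)=0 .
\]
Every $r\in(0,r_0)$ solves it for a negative $\beta=O(\sigma)$ that is independent of $\ep$, and $x=x_0(1+O(\sigma))$.

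In the variables $x$ and $r$, the Hessian of $(V_0+V_1)/|f|^2$ has a positive block of order $\alpha$, a diagonal entry $\omega U''$, and mixed entries $O(\omega/x_0)$. It is positive for small $\sigma$. The only flat direction is the phase of $S$, the Goldstone boson of $U(1)_\chi$. The minimum therefore persists under higher order corrections and for an open set of couplings. It has $\vev S\sim\vev X$, with no coefficient of $K$ tuned to a power of $\ep$. Like the vacuum of \cite{Kitano}, it is a local minimum.

It remains to find $\vev N$ and the F-terms. On dimensional grounds any messenger loop in the singlet K\"ahler potential is at most $\ell M^2$. Its dependence on $N$ is suppressed by a further factor $n$, since $N$ has no renormalizable couplings and its mass terms carry $h$. It therefore adds at most $\ell h^2n$ to (\ref{V0}), and the equation for $n$ is
\[
\gamma\bar n=\rho\,\bar sx+O(\ell h^2).
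\]
So $n=O(\ep^2)$, and for generic $\rho$ it is no smaller.

Since $\partial_SW=\partial_NW=0$, the F-terms of $S$ and $N$ come only from the off-diagonal K\"ahler metric and from the terms $W\partial K/M_{Pl}^2$. Hence
\[
|F_S/F_X|,\ |F_N/F_X|\lesssim\ep^2+\ell h^2+g\ep\sim\ep^2 .
\]
This gives the second line of (\ref{hyp}). In particular the small ratio of F-terms, which is a separate condition in \cite{P}, follows here from $U(1)_\chi$.

\end{document}
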